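\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\del}{\partial}

\begin{document}

\title{Contact surgery and the traces of torus knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every torus knot is determined by the oriented diffeomorphism type of any one of its traces. This answers a question of Baldwin and Sivek. Contact surgery along transverse knots enters the proof twice. It makes the trace of a competing knot symplectic and, when performed along a symplectic concordance, it bounds the twisting of the monodromy of that knot.
\end{abstract}

\maketitle

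\section{Introduction}

A central problem about Dehn surgery is to decide when a knot can be recovered from a manifold built out of it. In dimension four the natural manifold to consider is the \emph{$n$--trace} $X_n(K)$, obtained by attaching an $n$--framed 2--handle to $B^4$ along $K\subset S^3$. We write $\cong$ for orientation--preserving diffeomorphism, and say that $X_n(K)$ \emph{detects} $K$ if $X_n(J)\cong X_n(K)$ implies $J=K$. Detection often fails, and some knots are detected by none of their traces~\cite{BKM}. On the other hand, Baldwin and Sivek~\cite{BS} proved that the $0$--trace detects every L--space knot, and that a positive torus knot is detected by its $n$--trace for all $n\leq 0$. They left open whether every trace detects each torus knot~\cite[Section~1.1]{BS}.

For a positive torus knot $T_{a,b}$ of genus $g$ and $n>0$ there are partial results. McCoy~\cite{McC} showed that the boundary $S^3_n(T_{a,b})$ already determines the knot when $n\geq\frac{43}{4}(2g-1)$, and for $a=2$ the trace does so when $n\geq 4g$ or $g\leq 2$~\cite[Theorem~1.6]{BS}. In this paper we settle all cases.

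\begin{thm}\label{t:main}
Let $T\subset S^3$ be a torus knot and $n$ an integer. If $X_n(K)\cong X_n(T)$, then $K=T$.
\end{thm}

The trace cannot be replaced here by its boundary, since $S^3_{21}(T_{4,5})\cong S^3_{21}(T_{2,11})$. Nor can the theorem be obtained by identifying the knot Floer homology of $K$, since the $(2,3)$--cable of the trefoil has the same knot Floer homology as $T_{3,4}$. For $T_{2,2g+1}$, Baldwin and Sivek reduce the range $1\leq n\leq 4g-1$ to a detection problem for knot Floer homology. Our argument bypasses that problem. As far as we know, torus knots are the first infinite family of knots shown to be detected by all of their traces.

\bigskip

Our starting point is the work of Lisca and Stipsicz~\cite{LS}. They observed that positive contact surgery with negative stabilizations is an operation on \emph{transverse} knots, that the trace turned upside down is a capping--off cobordism, and that the surgered structure is tight when the self--linking number is $2g-1$ and $n\geq 2g$. Mark and Tosun~\cite{MT} used such surgeries to produce symplectic disks in blow--ups of $B^4$. Hedden and Plamenevskaya~\cite{HP} suggested exploiting the contact structures that a fibered knot induces on both orientations of a surgery. We use one orientation for $n>ab$ and the other for $0<n<ab$. In each case the trace of $K$ becomes symplectic, and can be glued to the resolution of a surface singularity. An exceptional sphere in the resulting manifold then relates $K$ to $T_{a,b}$.

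To describe this relation we need some terminology. A \emph{symplectic concordance} from $\tau_-$ to $\tau_+$ consists of a strong symplectic cobordism from $(S^3,\xi_{st})$ to itself, with the homology of $S^3$, and a properly embedded symplectic annulus joining the transverse knot $\tau_-$ in the concave end to the transverse knot $\tau_+$ in the convex end. All symplectic surfaces are assumed tangent to the Liouville field near the boundary. A fibered knot whose open book supports $\xi_{st}$ is viewed as the transverse binding. We denote by $c(K)$ the fractional Dehn twist coefficient of its monodromy, so that $c(T_{a,b})=1/ab$.

The main range of framings, $0<n\leq ab-2$, relies on the following inequality.

\begin{thm}\label{t:twist}
Let $K$ be a hyperbolic fibered knot whose open book supports $\xi_{st}$. If there is a symplectic concordance from $K$ to a positive torus knot $T_{a,b}$, then $c(K)\leq 1/ab$.
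\end{thm}

For $n=ab-1$ and $n>ab$ we use the next statement. It combines arguments of Boileau and Orevkov~\cite{BO} and of Gordon~\cite{Go1}, and we include a proof because we need it for singular disks.

\begin{thm}\label{t:disk}
Let $B$ be a strong filling of $(S^3,\xi_{st})$ with $b_2(B)=0$. Let $F\subset B$ be a symplectic disk, embedded except at one point where it equals $\{z^p=w^q\}$ in a Darboux chart, with $p,q>1$ coprime. If $\del F$ is a fibered knot of the same genus as $T_{p,q}$, then it is a torus knot.
\end{thm}

Section~\ref{s:handles} contains the facts about contact surgery that we use, and the symplectic structures on traces. In Section~\ref{s:Z} we glue these to plumbings and study the exceptional sphere. Theorems~\ref{t:twist} and~\ref{t:disk} are proved in Section~\ref{s:two}, and Theorem~\ref{t:main} in Section~\ref{s:main}.

\section{Contact surgeries and symplectic handles}\label{s:handles}

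A punctured neighborhood of a transverse knot $\tau\subset(S^3,\xi_{st})$ is $T^2\times(0,\epsilon)$ with contact form $d\theta+\rho\,dt$, where the $\theta$--circles are Seifert longitudes and the $t$--circles are meridians. For rational $r>0$, \emph{transverse $r$--surgery} extends this form to $\rho\geq-1/r$ and collapses the curves of slope $r$ on the new boundary. The same definition applies to null--homologous knots in other manifolds. For $r=n\in\Z$ the result is the structure $\tilde I(\xi_{st},\tau,f_S+n)$ of~\cite{LS}; see~\cite{Co1}. If $\tau$ is the binding of an open book $(\Sigma,\phi)$, the result is supported by the rational open book with the same pages. For $r=1/j$ this is $(\Sigma,\phi\,\delta^{-j})$, where $\delta$ is the right--handed boundary twist~\cite{Co1}.

For the rest of this section $K$ is an oriented fibered knot of genus $g$ supporting $\xi_{st}$, and $n>0$. The core $K^*\subset S^3_n(K)$ of the surgery is the binding of a rational open book. Let $\xi_n$ and $\bar\xi_n$ be the contact structures that it supports on $S^3_n(K)$ and on $-S^3_n(K)$, respectively.

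\begin{thm}\label{t:tight}
The structure $\xi_n$ is tight for $n\geq 2g$, and $\bar\xi_n$ is tight for all $n>0$.
\end{thm}

The first assertion is~\cite[Theorem~1.4]{LS}; see also~\cite{HP}. The second is Conway's theorem~\cite[Theorem~1.1(1)]{Co2} for the mirror of $K$, which applies because $HF_{\rm red}(S^3)=0$.

The handles in the next proposition are due to Gay~\cite{Gay}. The first gives the capping--off cobordism of~\cite[Proposition~4.1]{LS}, and caps of the second kind are studied in~\cite{EMPR}. We build them by hand in order to control Reeb orbits.

\begin{prop}\label{p:handles}
\begin{enumerate}
\item The complement $W$ of a ball in $-X_n(K)$ is a strong symplectic cobordism from $(S^3_n(K),\xi_n)$ to $(S^3,\xi_{st})$.
\item The trace $P=X_n(K)$ is symplectic, with concave boundary $(-S^3_n(K),\bar\xi_n)$, and its 0--handle $B_0$ is a star--shaped ball.
\end{enumerate}
In both cases the core and the cocore of the handle are symplectic disks $D$ and $D^*$, which meet orthogonally and are bounded by Reeb orbits $K$ and $K^*$. The generator $S$ of $H_2$ with positive area satisfies
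\begin{align*}
S^2&=-n, & S\cdot D&=n, & c_1(S)&=n-2g &&\text{in $W$},\\
S^2&=n, & S\cdot D^*&=1, & c_1(S)&=n+2-2g &&\text{in $P$}.
\end{align*}
\end{prop}

\begin{proof}
View the exterior $M$ of $K$ as the mapping torus of an area--preserving map $\phi$, with fibration $t\colon M\to\R/\Z$ and suspension field $R$. The area form extends to a closed 2--form with kernel $R$, which has a primitive $\alpha$ because $H^2(M;\R)=0$. Fix $\kappa>0$. After twisting $\phi$ in a collar and changing $\alpha$ by a closed form, we have coordinates $(x,\theta,t)$ near $\del M$ in which the $\theta$--circles are longitudes, the $t$--circles are meridians, and
\[
R=\del_t+\kappa\,\del_\theta,\qquad \alpha=x\,(d\theta-\kappa\,dt).
\]
Here $x>0$ by Stokes' theorem. Extend the collar to all large $x$, and call the result $M_\infty$. The function $h=\alpha(R)$ has compact support.

On $\R\times M_\infty$ put $\Lambda=\alpha+s\,dt$, where $s$ is the first coordinate. Then $\omega=d\Lambda$ is symplectic. On the collar $\Lambda=x\,d\theta+y\,dt$ with $y=s-\kappa x$, so $(x,y)$ is a moment map for the torus action. For a constant $v$, the Liouville field of $\Lambda+v\,dt$ has $\del_s$--component $h+s+v$. A level set of $s$ with $|s+v|>\max|h|$ is therefore of contact type, and its Reeb field is a positive multiple of $(s+v)R$.

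Choose $s_0$ large and $m$ much larger. Consider the regions
\begin{align}
s_0&\leq s\leq\kappa nm, & x+ny&\geq0, & y&\geq-m, &&\text{with }\kappa>1/n,\label{e:W}\\
s_0&\leq s\leq m/3, & x+ny&\leq nm, & y&\geq0, &&\text{with }\kappa<1/(4n).\label{e:P}
\end{align}
The conditions on $x$ and $y$ concern only the collar. Perform symplectic cuts, collapsing the curves of slope $n$ where $x+ny$ is extremal and the meridians where $y$ is extremal. The two cutting lines meet at a smooth corner, which is the only critical point of $s$ and has index two. Let $D$ be the preimage of the edge where $y$ is constant, and $D^*$ that of the other edge.

Use the Liouville form $\Lambda$ at the bottom. At the top use $\Lambda+m\,dt$ in~\eqref{e:W} and $\Lambda-m\,dt$ in~\eqref{e:P}. At each end the cutting line is radial for the chosen form. So each end is of contact type, with Reeb flow transverse to the pages and tangent to the binding. Thus~\eqref{e:W} gives $W$. Filling the bottom of~\eqref{e:P} with a star--shaped ball gives $P$.

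Let $\Sigma$ be a page in the $S^3$ end. Then $S=\Sigma-D$ in $W$ and $S=\Sigma+D$ in $P$, and $\omega(S)=nm$ in both cases. Relative to the Seifert framing, adjunction gives $c_1(\Sigma)=1-2g$, and $c_1(D)=1-n$ in $W$ and $1+n$ in $P$. The formulas follow.
\end{proof}

Reversing the orientation of $K$ changes the signs of $\omega$, of $S$ and of the contact forms.

\begin{prop}\label{p:action}
Suppose that $K$ is a hyperbolic L--space knot. Then $P$ can be chosen so that the contact form $\lambda$ on its boundary is nondegenerate, and the simple orbit $K^*$ is the only closed Reeb orbit of action at most
\[
m=\int_{D^*}\omega+\int_{K^*}\lambda .
\]
\end{prop}

\begin{proof}
By a theorem of Ni~\cite{Ni2}, the pseudo--Anosov representative of the monodromy has no fixed points. Moreover $0<c(K)<1$ by~\cite{HKM1,KR}. We first smooth this map as in~\cite{CC}.

Collapse the boundary of the page to a point $x_0$. Near a $k$--pronged singularity, in area--preserving polar coordinates $(\varrho,\vartheta)$, the map is the time--one map of a constant multiple of $\varrho^2\sin k\vartheta$, followed by a rotation. Multiply these Hamiltonians by cut--off functions of $\varrho$ which vanish near $0$. This creates no fixed points near the interior singularities, because those are not fixed. Near $x_0$ the new flow preserves each of the $2k$ sectors cut out by $\sin k\vartheta=0$. The rotation, through $c(K)$ turns, moves each sector to a non--adjacent one. Hence $x_0$ remains the only fixed point.

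Remove a small disk around $x_0$, and add a collar on which the rotation varies, within $(0,1)$, from $c(K)$ to an irrational $\kappa<1/(4n)$. We obtain a map $\phi$ without fixed points, which we use in~\eqref{e:P}.

Now $\lambda=\alpha-\frac{2m}{3}dt$. The orbit $K^*$ and its covers are nondegenerate, and $K^*$ has action
\[
\frac{2m}{3(1-\kappa n)}\in\Bigl(\frac{2m}{3},\frac{8m}{9}\Bigr).
\]
The area of $D^*$ is $m$ minus this number, so the $m$ in the statement is that of~\eqref{e:P}. Multiple covers of $K^*$ have action greater than $m$. Any other closed orbit crosses each page at least twice, so its action is at least $2(\frac{2m}{3}-\max|h|)>m$. A small perturbation away from $K^*$ makes $\lambda$ nondegenerate and preserves these properties.
\end{proof}

\section{The manifold $Z$: definition and basic properties}\label{s:Z}

Throughout this section $T=T_{a,b}$ with $1<a<b$, and $g=(a-1)(b-1)/2$. We fix a diffeomorphism $X_n(K)\cong X_n(T)$, where $n>0$.

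\subsection{The knot $K$}

\begin{lem}\label{l:alex}
The knot $K$ is an L--space knot, it is fibered of genus $g$ and supports $\xi_{st}$, and $\Delta_K=\Delta_T$.
\end{lem}

\begin{proof}
By~\cite[Theorem~1.3]{BS}, $K$ is an L--space knot of genus $g$. It is therefore fibered~\cite{Ni1} and supports $\xi_{st}$~\cite{He}.

Let $t_s=t_{-s}$ be its torsion coefficients, which are non--increasing in $|s|$. For $i\in\Z/n\Z$ choose a representative $s_i$ of least absolute value. The mapping cone formula~\cite{Gai,NW} shows that the correction term of $(S^3_n(K),i)$ is that of $n$--surgery on the unknot minus $2t_{s_i}$, and that
\[
HF_{\rm red}(S^3_n(K),i)\cong\bigoplus_{s\equiv i,\ s\neq s_i}\mathbb F[U]/U^{t_s}.
\]
The labels $i$ are defined by means of the trace, so our diffeomorphism preserves them up to sign. Hence $K$ and $T$ have the same multiset $\{t_s\}_{s\in\Z}$. By monotonicity they have the same torsion coefficients, and so $\Delta_K=\Delta_T$.
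\end{proof}

In particular, if $K$ is a torus knot then $K=T$.

\begin{lem}\label{l:hyp}
If $n<ab$, then $K$ is not a satellite.
\end{lem}

\begin{proof}
Suppose that it is. All roots of $\Delta_K=\Delta_T$ are $ab$--th roots of unity, so the satellite formula has two consequences. If $K$ has companion $T_{r,s}$ with winding number $w\geq1$, then $wrs\mid ab$. If $K$ is a $(2,l)$--cable with $l\geq3$, then $2l\mid ab$.

Put $Y=S^3_n(T)$ and $e=ab-n$. If $e=1$, then $Y$ is a lens space. By~\cite{BL,Wu}, $K$ is then the $(2,l)$--cable of some $T_{r,s}$, with $l=2rs\pm1$ and $n=4rs\pm1$. So $2lrs$ divides $ab=n+1$, which is absurd.

If $e\geq2$, then $Y$ is Seifert fibered over $S^2$ with exceptional fibers of orders $a,b,e$~\cite{Mo}. It is irreducible and atoroidal. Choose a companion $K'$ which is hyperbolic or a torus knot. By~\cite{Gab,Sch,Go2}, $K$ is a $0$-- or $1$--bridge braid of winding number $w\geq2$ around $K'$, and $Y=S^3_{n/w^2}(K')$ with $\gcd(n,w)=1$.

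Suppose that $K'=T_{r,\pm s}$. The orders of the exceptional fibers are then $r$, $s$ and $|n\mp w^2rs|$. Since $rs<ab$, after possibly exchanging the names $a$ and $b$ we have $\{r,s\}=\{a,e\}$ and $b=|ab-e\mp w^2ae|$. Also $we\mid b$. Dividing the last equation by $e$ gives $w\mid1$, a contradiction.

Suppose that $K'$ is hyperbolic, of genus $g'$. Exceptional slopes are at distance at most $8$~\cite{LM}, so $w=2$. Thus $K$ is a $(2,l)$--cable and $n=2l\pm1$. By~\cite{Hom}, $K'$ is an L--space knot and $l\geq4g'-1$. Since $2l\mid ab$ and $2l\leq n+1<ab$, we get $ab\geq4l$. Therefore
\[
(a-1)(b-1)=4g'+l-1\leq 2l\leq ab/2,
\]
which forces $a=2$ or $(a,b)=(3,4)$. If $a=2$, then $b$ is an odd multiple of $l$ with $2l\leq b\leq 2l+1$, which is impossible. If $(a,b)=(3,4)$, then $g'=1$, so $K'$ is a trefoil and is not hyperbolic.
\end{proof}

\subsection{Definition of $Z$}

Assume from now on that $n\neq ab$. We first describe a complex surface $Z_T$.

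\smallskip
\noindent\emph{Case I: $n>ab$.} Take the minimal embedded resolution of $\{z^a=w^b\}\subset B^4$. The exceptional set is a linear chain with a unique $(-1)$--curve, which the proper transform meets transversely in one point. Blow up $n-ab$ more times, each time at the point where the proper transform meets the exceptional set.

\smallskip
\noindent\emph{Case II: $0<n<ab$.} Compactify $\C^2$ to the minimal resolution of the weighted projective plane $\mathbb P(b,a,1)$. The divisor at infinity is a linear chain with a unique $(-1)$--curve. The closure of $\{z^a-w^b=1\}$ is a smooth curve of genus $g$ and square $ab$, which meets the $(-1)$--curve transversely in one point. Blow up $ab-n$ times, each time at the point where this curve meets the divisor at infinity.

\smallskip
In both cases let $E$ be the last exceptional curve. Let $C=\bigcup C_i$ be the rest of the exceptional set (Case I) or of the divisor at infinity (Case II). Then $E$ meets $C$ in one point, and $\beta_i:=-C_i^2-2\geq0$ for all $i$. The configuration $C$ is linear if $|n-ab|=1$. Otherwise it is star--shaped, with three legs and central weight $-2$. Its intersection matrix $Q$ is negative definite; in Case II this is the Hodge index theorem. As $C$ is connected,
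\begin{equation}\label{e:neg}
\text{all entries of $Q^{-1}$ are negative.}
\end{equation}

Let $N$ be a regular neighborhood of $C$. Its complement is $-X_n(T)$ minus a ball in Case I, and $X_n(T)$ in Case II. In both cases $E\cap\del N$ is the dual knot $T^*$. Let $S_T$ be the generator of the second homology of the complement with $E\cdot S_T=-1$ in Case I and $E\cdot S_T=1$ in Case II. Then $S_T^2$ and $c_1(S_T)$ are given by the formulas of Proposition~\ref{p:handles}. In Case II the complement of a neighborhood of $C\cup E$ is a ball, and a meridian of $E$ is the knot $T$ in its boundary.

Put $H=W$ in Case I and $H=P$ in Case II, constructed from $K$. The diffeomorphism of traces identifies $H$ with the complement of $N$, so we obtain
\[
Z:=N\cup H\cong Z_T .
\]
We use this diffeomorphism to identify homology classes. By~\cite{GS}, $N$ carries a symplectic form with convex boundary $\xi_N$ for which the $C_i$ are symplectic and meet orthogonally.

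\begin{prop}\label{p:glue}
For a suitable orientation of $K$, the contact structure $\xi$ induced by $H$ on $\del N$ is isotopic to $\xi_N$. The resulting symplectic manifold $Z$ satisfies $S=S_T$ and $c_1(Z)=c_1(Z_T)$.
\end{prop}

\begin{proof}
Legendrian realizations of the plumbing diagram give Stein structures on $N$ with $c_1(C_i)=\rho_i$, where $|\rho_i|\leq\beta_i$ and $\rho_i\equiv\beta_i\bmod2$. Denote their boundaries by $\xi_\rho$. These are pairwise non--isotopic~\cite{LiM}, and $\xi_{-\rho}$ is $\xi_\rho$ with the opposite coorientation.

Every tight contact structure on $\del N$ is isotopic to some $\xi_\rho$. For lens spaces this is due to Giroux~\cite{Gi} and Honda~\cite{Ho}. Otherwise $\del N=M(-2;r_1,r_2,r_3)$, and $r_1+r_2+r_3<2$ because $Q$ is negative definite. Tosun~\cite[Theorem~1.1]{To} proved that such a manifold has exactly $\prod(\beta_i+1)$ tight contact structures.

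By Theorem~\ref{t:tight}, $\xi$ is isotopic to some $\xi_\rho$. Gluing the corresponding Stein structure to $H$ gives a symplectic structure on $Z$ with
\[
c_1^2=\rho^{\,t}Q^{-1}\rho+c_1(S)^2/S^2 .
\]
The manifold $Z$ is closed or fills $(S^3,\xi_{st})$, so $c_1^2$ is determined by its Euler characteristic and signature. The same formula holds for $Z_T$, with $-\beta$ in place of $\rho$. Hence $\rho^{\,t}Q^{-1}\rho=\beta^{\,t}Q^{-1}\beta$, and~\eqref{e:neg} forces $\rho=\pm\beta$.

The structure $\xi_N$ is tight too, and computing its $d_3$--invariant from two fillings shows in the same way that it is $\xi_{\pm\beta}$. So $\xi$ is isotopic to $\xi_N$ after possibly reversing $K$. If $\beta=0$ both orientations work, and we choose the one with $S=S_T$.

Write $c_1(Z_T)=c_N+c_H$ according to the rational splitting of cohomology along $\del N$. If $S=S_T$, then $c_1(Z)=c_N+c_H$ and we are done. Suppose that $S=-S_T$, so that $\beta\neq0$ and $c_1(Z)=c_N-c_H$.

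In Case I we have $c_H(E)=(n-2g)/n$, which lies strictly between $0$ and $1$. Thus $c_1(Z)(E)=1-2c_H(E)$ is not an odd integer. This contradicts $E^2=-1$.

In Case II the rational surface $Z_T$ contains a smooth rational curve $\Phi$ with $\Phi^2=0$. We have $\Phi\cdot S_T>0$, and the numbers $\Phi\cdot C_i$ are nonnegative and not all zero. By~\eqref{e:neg}, $c_N(\Phi)>0$. Since $b^+(Z)=1$ and $\omega(S)>0$, the class $-\Phi$ has positive area in $Z$. By the adjunction inequality of Li and Liu~\cite{LL}, a smoothly embedded sphere of square zero and positive area has $c_1\geq2$. But
\[
c_1(Z)(-\Phi)=c_H(\Phi)-c_N(\Phi)=2-2c_N(\Phi)<2 .\qedhere
\]
\end{proof}

\subsection{The exceptional sphere}

\begin{lem}\label{l:adj}
Suppose that $E=A+\sum m_iC_i$ with all $m_i\geq0$, and that $A^2-c_1(A)\geq-2$. Then all $m_i$ vanish.
\end{lem}

\begin{proof}
Put $G=\sum m_iC_i$. Then $A^2-c_1(A)=-2-2E\cdot G+G^2-\sum m_i\beta_i$, which is less than $-2$ unless $G=0$.
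\end{proof}

\begin{prop}\label{p:sphere}
Let $J$ be a compatible almost complex structure on $Z$ for which the $C_i$ are holomorphic. In Case I assume that $J$ is cylindrical near $\del Z$. Then $E$ is represented by an embedded $J$--holomorphic sphere.
\end{prop}

\begin{proof}
The class $E$ is represented by a smoothly embedded sphere, and $E^2=-1$ and $c_1(E)=1$. It is therefore the class of a symplectic exceptional sphere. In Case I this holds because the completion of $Z$ is a blow--up of $\C^2$~\cite{Gro,Mc1}. In Case II it follows from~\cite{LL,Li}. By Gromov compactness, and the maximum principle in Case I, $E$ is represented by a union of $J$--holomorphic spheres~\cite{Mc1}.

Define the degree of a class $A$ to be $A\cdot D$ in Case I and $A\cdot S$ in Case II. Then $E$ has degree one and each $C_i$ has degree zero. Let $A$ be an irreducible curve other than the $C_i$, and split its class as $A_N+A_H$. Since $A\cdot C_i\geq0$ for all $i$, \eqref{e:neg} gives $\omega(A_N)\leq0$. Hence $A_H$ is a positive multiple of $S$, and $A$ has positive degree.

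It follows that $E=A+\sum m_iC_i$ with $A$ a simple sphere. By the adjunction formula and Lemma~\ref{l:adj}, $A=E$ and the sphere is embedded.
\end{proof}

In Case II we also need to know how this sphere crosses $\del N$.

\begin{prop}\label{p:plane}
In Case II, suppose that $K$ is hyperbolic. Then the completion of $N$ contains a properly embedded symplectic plane $\Pi$ which equals the cylinder over $K^*$ outside a compact set. It meets $C$ in one point, positively and transversely, on the same component as $E$.
\end{prop}

\begin{proof}
Choose $P$ as in Proposition~\ref{p:action}, and stretch the neck along $(\del P,\lambda)$. By the compactness theorem of~\cite{BEHWZ}, a subsequence of the spheres of Proposition~\ref{p:sphere} converges to a connected holomorphic building of genus zero. Since $E$ meets both $S$ and $C$, the building has nonempty levels in the completions of both $P$ and $N$.

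Let $\Gamma\neq\emptyset$ be the collection of negative ends of the level in $P$. As $E\cdot S=1$, this level represents $[D^*]\in H_2(P,\del P)$. Integrate over it the form which equals $\omega$ on $P$ and $d\lambda$ on the end. The result is nonnegative and equals $m-\int_\Gamma\lambda$. By Proposition~\ref{p:action}, $\Gamma$ is the simple orbit $K^*$.

No orbit has smaller action, so there are no nontrivial intermediate levels. The level in $N$ thus consists of a plane $\Pi$ asymptotic to $K^*$ and of closed curves. The latter have degree zero, so they cover components of $C$.

Far out in the end, cut off $\Pi$ to make it equal to the cylinder over $K^*$. After truncating and rescaling the completion of $N$, the union $A=\Pi\cup D^*$ is a simple symplectic sphere in $Z$, holomorphic near its singular points. It satisfies $E=A+\sum m_iC_i$ with $m_i\geq0$. By adjunction and Lemma~\ref{l:adj}, $A=E$ and $A$ is embedded. The last assertion follows from positivity of intersections.
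\end{proof}

\section{Proofs of Theorem~\ref{t:twist} and Theorem~\ref{t:disk}}\label{s:two}

Transverse surgery uses only an arbitrarily thin neighborhood of the knot. It can therefore be carried out along a whole concordance.

\begin{proof}[Proof of Theorem~\ref{t:twist}]
Let $U$ be the cobordism and $A\subset U$ the annulus. Since $H^2(U,\del U;\R)=0$, the Liouville forms near the two ends extend to a primitive of $\omega$. Complete $U$ and $A$ by attaching cylindrical ends. By Stokes' theorem and the symplectic neighborhood theorem, $A$ has a neighborhood $\{0\leq y<\epsilon x\}$ on which
\[
\omega=dx\wedge d\theta+dy\wedge dt ,
\]
with the $t$--circles collapsed along $y=0$. We can arrange that on both ends the Liouville form is $x\,d\theta+y\,dt$ and the $\theta$--circles are Seifert longitudes.

Let $j>0$ and $k=jab+1$. Remove $A$ and pass to the $k$--fold cyclic cover, so that $t\in\R/k\Z$. Extend the coordinates over the wedge $\{y\leq0,\ jx+ky\geq0\}$, and collapse the orbits of $j\del_\theta+k\del_t$ along $jx+ky=0$. On each end this amounts to taking the $k$--fold cover branched along the binding, and then performing transverse $1/j$--surgery. We obtain a strong cobordism from the contact manifold $(Y,\eta)$ with monodromy $\phi_K^k\delta^{-j}$ to the one with monodromy $\phi_T^k\delta^{-j}$. Since $\phi_T^{ab}=\delta$, the latter monodromy is $\phi_T$. So the convex end is $(S^3,\xi_{st})$.

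Suppose that $c(K)>1/ab$. The monodromy $\phi_K^k\delta^{-j}$ is pseudo--Anosov, with fractional Dehn twist coefficient
\[
k\,c(K)-j=j\,(ab\,c(K)-1)+c(K).
\]
By Dirichlet's theorem we can choose $j$ so that this is at least $1$ and $k$ is prime. Then $\Delta_K$ vanishes at no $k$--th root of unity, so $Y$ is a rational homology sphere.

By Honda, Kazez and Mati\'c~\cite[Theorem~1.2]{HKM2}, $\eta$ is a perturbation of a taut foliation. So $(Y,\eta)$ is one of the two boundary components of a weak filling $Y\times[-1,1]$~\cite{ET}. As $H^2(Y;\R)=0$, this filling can be deformed to a strong one~\cite{El}. Attaching our cobordism gives a connected symplectic manifold whose convex boundary is disconnected and contains $(S^3,\xi_{st})$. By a theorem of McDuff~\cite{Mc2}, no such manifold exists.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:disk}]
Put $L=\del F$. We first show that $\pi_1(S^3\setminus L)\to\pi_1(B\setminus F)$ is onto.

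By Bennequin's theorem, $L$ is transversely isotopic to a closed braid around $\{z=0\}\subset S^3\subset\C^2$. Shrinking the coordinate $w$ keeps the braid transverse. So we may identify $\del B$ with $S^3$ in such a way that $L$ is as $C^1$--close as we wish to a multiple cover of $\{w=0\}$. Complete $B$ and $F$, and perform a symplectic cut along a large round sphere. After rescaling we obtain a closed manifold $\hat B$ which contains the complement of the unit ball in $\CP^2$. There $F$ is the cone over $L$, a multivalued graph $w=f(z)$ with $df$ small.

Let $F'$ be the part of $F$ outside $\{|z|>2\}$. Since $df$ is small, there is a tame almost complex structure on $\hat B$, standard near the line at infinity and near the singular point, for which $F'$ and all vertical lines $\{z=z_0\}$ with $|z_0|\geq2$ are holomorphic. As $b_2(\hat B)=1$, the theorems of Gromov and McDuff~\cite{Gro,Mc1} show that $B$ is a ball and that these lines belong to a pencil without singular members. Remove the line at infinity and the vertical lines with $|z_0|>2$. What remains is an $\R^2$--bundle $\pi\colon\Omega\to D^2$ containing $F'$, and $\Omega\setminus F'$ is homotopy equivalent to $B\setminus F$.

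By positivity of intersections $\pi|_{F'}$ is open and has finite fibers, so it is a branched covering. Away from finitely many fibers, $\Omega\setminus F'$ is therefore a bundle of punctured planes. The fundamental group of this bundle surjects onto $\pi_1(\Omega\setminus F')$, and it is generated by the loops in one fiber and the loops in a section. A section near the base point of the pencil extends over all of $D^2$ and misses $F'$, so its loops die. Hence $\pi_1(\Omega\setminus F')$ is generated by loops in the line $\{z=2\}$. These can be pushed radially into $S^3\setminus L$, which proves the claim.

The rest is Gordon's argument~\cite{Go1}. Remove from $B$ a small ball around the singular point, and let $\mathcal E$ be the exterior of the resulting concordance from $T_{p,q}$ to $L$. Let $M_0$ and $M_1$ be the exteriors of $T_{p,q}$ and $L$. Let $\Sigma_0$ and $\Sigma_1$ be their fibers, of genus $\gamma$. The infinite cyclic cover $\tilde{\mathcal E}$ satisfies 3--dimensional Poincar\'e duality over $\Q$~\cite{Mi}, and its boundary is homotopy equivalent to the closed surface $\Sigma_0\cup\Sigma_1$. Therefore the image of $H_1(\del\tilde{\mathcal E};\Q)$ in $H_1(\tilde{\mathcal E};\Q)$ has dimension $2\gamma$.

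By the first part of the proof, $\pi_1(\Sigma_1)\to\pi_1(\tilde{\mathcal E})$ is onto. So it induces an isomorphism on $H_1(\,\cdot\,;\Q)$, and $H_2(\tilde{\mathcal E};\Q)\cong H^1(\tilde{\mathcal E},\del\tilde{\mathcal E};\Q)=0$. Free groups are residually torsion--free nilpotent, so Stallings' theorem~\cite{St} shows that this map is also injective. Thus $\pi_1(M_1)\to\pi_1(\mathcal E)$ is an isomorphism.

Since $M_1$ is aspherical, there is a retraction $\mathcal E\to M_1$ which is the projection on $\del M_1\times[0,1]$. Its restriction $M_0\to M_1$ has degree one, and so is onto on fundamental groups. The center of $\pi_1(M_0)$ injects into first homology. Hence $\pi_1(M_1)$ has nontrivial center, and $L$ is a torus knot by~\cite{BZ}.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

We need one more local construction. A positive transverse intersection of symplectic surfaces can be made orthogonal by a small symplectic isotopy~\cite[Lemma~2.3]{Gom}, and we do this without further comment.

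\begin{lem}\label{l:contract}
Let $C'$ be a linear chain of positively and transversely intersecting symplectic spheres in a symplectic 4--manifold $X$. Suppose that its weights are those of a toric resolution of $\C^2/\Gamma$, where $\Gamma$ is a cyclic group, possibly trivial. Let $F$ be a symplectic surface meeting $C'$ once, positively and transversely, at a smooth point.

Then $X/C'$ is a symplectic orbifold, with the form unchanged outside a neighborhood of $C'$. After an isotopy near $C'$, the image of $F$ is symplectic, and near the cone point it is the image of $\{z^p=w^q\}\subset\C^2$ for some coprime $p,q$.
\end{lem}

\begin{proof}
A neighborhood of $C'$ is toric~\cite{Sy}. Its moment image lies in a cone, whose vertex has been cut off by the edges corresponding to $C'$. Let $\nu$ be the inward normal to the edge met by $F$. For a path $\zeta$ in the moment image, lifted with constant angle coordinates, the circle subgroup $\nu$ sweeps out a surface. This surface is symplectic exactly when $\langle\zeta',\nu\rangle\neq0$. After a small isotopy, $F$ has this form near $C'$, with $\zeta$ ending on the edge.

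Remove $C'$ and restore the missing part of the cone. This gives the orbifold. Since $\nu$ is a positive combination of the normals to the two sides of the cone, we can continue $\zeta$ to the vertex with $\langle\zeta,\nu\rangle$ strictly decreasing. Near the vertex we let $\zeta$ follow the moment image of the curve $\{z^p=w^q\}$ invariant under $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Since $-X_n(K)$ is the $(-n)$--trace of the mirror of $K$, we may assume that $T=T_{a,b}$ is positive. The case $n\leq0$ is~\cite[Theorem~1.5]{BS}, so let $n>0$. By Lemma~\ref{l:alex} it is enough to show that $K$ is a torus knot. When $n<ab$, by Lemma~\ref{l:hyp} it is enough to show that $K$ is not hyperbolic.

\medskip
\noindent\emph{The case $n=ab$.} The surgery is a connected sum of lens spaces of orders $a$ and $b$. By Greene's theorem~\cite{Gr}, $K$ is $T$ or a cable of a nontrivial torus knot with cabling parameters $a$ and $b$. Such a cable has genus greater than $g$, so $K=T$.

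\medskip
\noindent\emph{The case $n>ab$.} Apply Proposition~\ref{p:sphere} with $D$ holomorphic. The sphere $E$ then meets $D$ once and $C$ once, positively and transversely. Blow down $E$ and then, one after the other, the spheres created by the other $n-ab-1$ extra blow--ups. This leaves the linear chain of the minimal embedded resolution of $\{z^a=w^b\}$, together with a symplectic disk bounded by $K$ which meets the $(-1)$--curve once.

Lemma~\ref{l:contract}, with $\Gamma$ trivial, gives a filling of $(S^3,\xi_{st})$ with $b_2=0$. In it $K$ bounds a symplectic disk whose only singularity is $\{z^a=w^b\}$. By Theorem~\ref{t:disk}, $K$ is a torus knot.

\medskip
\noindent\emph{The case $n=ab-1$.} Suppose that $K$ is hyperbolic. Let $X$ be a large compact piece of the completion of $N$, and let $\Pi\subset X$ be the disk with boundary $K^*$ given by Proposition~\ref{p:plane}. The chain $C$ is linear and $\del N$ is a lens space of order $n$. Contract $C$ using Lemma~\ref{l:contract}, and pass to the universal orbifold cover $B$. Topologically $B$ is the cone on $S^3$, so it is a filling of $(S^3,\xi_{st})$ with $b_2=0$.

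The preimage $F$ of $\Pi$ is a disk with one singular point. The link of this point is the preimage of $T^*$, and $\del F$ is the preimage of $K^*$. The exteriors of these two knots are the $n$--fold cyclic covers of the exteriors of $T$ and $K$, so both knots are fibered of genus $g$. By Theorem~\ref{t:disk}, $\del F$ is a torus knot. But its exterior covers a hyperbolic manifold, which is a contradiction.

\medskip
\noindent\emph{The case $0<n\leq ab-2$.} Suppose that $K$ is hyperbolic. We first produce a symplectic concordance from $K$ to $T$.

Take $X$ and $\Pi$ as in the previous case, and rescale $X$ so that $Z=X\cup P$. Then $E=\Pi\cup D^*$ is a symplectic sphere which misses $B_0$ and meets each of $C$ and $D$ once. The class $[\omega]$ is dual to $mS-\sum\eta_iC_i$, and the numbers $\eta_i$ become arbitrarily small if $X$ is taken large before rescaling. The class $S-nE$ is orthogonal to $S$, so it is a combination of the $C_i$, and by~\eqref{e:neg} its coefficients are positive. Hence $[\omega]$ is dual to a positive combination of $E$ and the $C_i$.

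Under this condition $C\cup E$ has arbitrarily small neighborhoods with concave boundary~\cite{LMak,GS}. In their construction we may take the normal disk to $E$ contained in $D$ to be tangent to the Liouville field. Remove such a neighborhood, together with $B_0$, from $Z$.

The plumbing graph of $C\cup E$ is that of the divisor at infinity in $Z_T$. So the convex boundary is $S^3$, and $D$ meets it in a transverse knot of type $T$. The contact structure there is fillable, hence standard. The components of $C\cup E$ form a basis of $H_2(Z)$, so the cobordism has the homology of $S^3$. What is left of $D$ is thus a symplectic concordance from $K$ to a transverse representative of $T$. By adjunction this representative has the same self--linking number $2g-1$ as $K$, so it is the binding by~\cite{Et}. Theorem~\ref{t:twist} now gives $c(K)\leq1/ab$.

Let $k$ be the number of boundary prongs of the pseudo--Anosov monodromy of $K$, and write $c(K)=j/k$ with $j\geq1$. Then $k\geq jab$. The degeneracy locus of the suspension flow meets the slope $n$ in
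\begin{equation}\label{e:prongs}
k-nj\ \geq\ j\,(ab-n)\ \geq\ 2
\end{equation}
points. So the flow extends to a pseudo--Anosov flow on $S^3_n(K)$, in which $K^*$ has $k-nj$ prongs~\cite{Fr}.

The manifold $S^3_n(K)\cong S^3_n(T)$ is Seifert fibered, and a pseudo--Anosov flow on a Seifert fibered space has no singular orbits~\cite[Theorem~A]{BF}. Thus equality holds throughout~\eqref{e:prongs}, which gives $j=1$ and $k=ab$. Moreover the monodromy has no interior singularities, so $k=4g-2$ by the Euler--Poincar\'e formula. The equation $ab=4g-2$ is equivalent to $(a-2)(b-2)=4$, and this has no coprime solutions. Hence $K$ is not hyperbolic, and the theorem follows.
\end{proof}

\end{document}
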